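\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\P}{{\mathbf P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lmax}{\lambda_{\max}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Estimating the spectral gap before most states are visited]
{Estimating the Spectral Gap of a Reversible Markov Chain\\
before Most States Are Visited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider estimating the spectral gap $\gamma$ of an unknown
reversible Markov chain on $n$ states from one trajectory. Levin and
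Peres showed that about $1/(\pi_\star\gamma)\ge n/\gamma$ steps
suffice, where $\pi_\star$ is the least stationary probability. We show
that the self-intersections of the trajectory reveal $\gamma$ much
sooner. A single estimator, given no information about the chain, has
relative error $\ep$ after $O\bigl(\frac{D}{\gamma\ep^2}\log\frac{2D}{\ep}\bigr)$
steps, where $D<1/\pi_\star$ is a spectral measure of how rarely two
copies of the chain intersect. On a three-dimensional torus this is a
bounded number of relaxation times. On every vertex-transitive graph of
bounded degree it is $\tilde O(n\gamma+1/\gamma)$ steps, and there we
also give a stopping rule. At fixed accuracy and confidence, the bound
is minimax optimal in $D$ and $\gamma$ up to a constant factor.
\end{abstract}
\maketitle

\section{Introduction}

Let $\{X_s\}$ be an irreducible reversible Markov chain on $n\ge2$
states, with transition matrix $P$ and stationary distribution $\pi$,
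and let $\pi_\star=\min_x\pi(x)$. Write
$0=\gamma_1<\gamma_2\le\dots\le\gamma_n\le2$ for the eigenvalues of
$I-P$, and $\phi_1,\dots,\phi_n$ for corresponding eigenfunctions,
orthonormal in $L^2(\pi)$. The \emph{spectral gap} is $\gamma=\gamma_2$.

An observer is shown $X_0,\dots,X_t$ and nothing else. How large must
$t$ be before $\gamma$ can be determined to within a small relative
error? Hsu, Kontorovich, and Szepesv\'ari \cite{HKS} proved that
$\tilde O(1/(\pi_\star\gamma^3))$ steps are enough, and Levin and Peres
\cite{LP} reduced this to
$\tilde O(1/(\pi_\star\gamma))$.\footnote{$\tilde O$ hides logarithmic
factors. The letters $c,C$ denote positive absolute constants that may
change from line to line.} See \cite{HKLPSW} for a joint account,
\cite{WK19,WK24} for lower bounds and non-reversible chains, and
\cite{KKA} for continuous state spaces. The bound of \cite{LP} cannot be
improved in terms of $\pi_\star$ and $\gamma$ alone, because the gap may
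be governed by one state that has to be found. As far as we know, all
earlier guarantees for a general finite chain need a trajectory longer
than the number of states.

We show that the relevant size of the chain is
\begin{equation}\label{Eq:D}
  D=\gamma^2Q\,,\qquad\text{where}\quad
  Q=\max_x\sum_{i\ge2}\frac{\phi_i(x)^2}{\gamma_i^2}\,.
\end{equation}
Always $1\le D\le1/\pi_\star-1$. Also
$D/\gamma\le\max_x\sum_{i\ge2}\phi_i(x)^2/\gamma_i$, which is the
largest expected hitting time of a state from stationarity. The
quantity $Q$ comes from the study of intersections of random walks
\cite{PSSS,Her}: two independent stationary paths of duration
$1/\gamma$ share a state with probability at least $1/(1+4D)$. Our main
result is:

\begin{thm}\label{Thm:main}
Fix $\delta\in(0,1)$. There is a randomized estimator $\tilde\gamma$,
computed in polynomial time from the pattern of equalities among
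$X_0,\dots,X_t$, such that the following hold for every irreducible
reversible chain, every initial state, and every $\ep\in(0,1]$.
\begin{enumerate}[(i)]
\item If $t\ge C\gamma^{-1}\log(2D)\log(2/\delta)$, then
$\tilde\gamma\ge\gamma$ with probability at least $1-\delta$.
\item If
\[
  t\ge C\,\frac{D}{\gamma\ep^2}\,\log\frac{2D}{\ep}\,\log\frac2\delta\,,
\]
then $\gamma\le\tilde\gamma\le(1+\ep)\gamma$ with probability at least
$1-\delta$.
\end{enumerate}
\end{thm}

The estimator is not told $n$, $\pi$, $D$ or $\ep$, and neither $n$ nor
$\pi_\star$ appears in the bound, even inside a logarithm.

For a transitive chain, $Q=\sum_{i\ge2}\gamma_i^{-2}$. On the torus
$\mathbb Z_L^d$, therefore, $D$ has order $1$ for $d\le3$, order
$\log L$ for $d=4$, and order $L^{d-4}$ for $d\ge5$. Thus $O(L^2)$ steps
suffice on $\mathbb Z_L^3$, where the bound of \cite{LP} is
$\tilde O(L^5)$. In that time the walk sees a fraction $O(1/L)$ of the
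vertices. A gain of this kind holds on all transitive graphs of bounded
degree.

\begin{cor}\label{Cor:trans}
For simple random walk on a connected vertex-transitive graph with $n$
vertices and degree at most $\Delta$,
\[
  \frac D\gamma\le C_\Delta\Bigl(n\gamma+\frac1\gamma\log\frac2\gamma\Bigr)\,.
\]
Hence $\tilde O\bigl((n\gamma+1/\gamma)/\ep^2\bigr)$ steps suffice to
estimate $\gamma$ with relative error $\ep$.
\end{cor}

In general the observer cannot know that $t$ is large enough, since an
unvisited state could make the gap smaller. Ben-Hamou, Oliveira, and
Peres \cite{BOP}, who used intersections to estimate the size of a
graph, showed that sublinear stopping rules for that problem do not
exist even on $3$-regular graphs. Under transitivity, the observer can
tell when to stop.

\begin{thm}\label{Thm:stop}
Given $\ep,\delta\in(0,1)$ and $\Delta$, there are a randomized stopping
rule and an estimator $\tilde\gamma$ with the following property. For
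simple random walk on any finite connected vertex-transitive graph of
degree at most $\Delta$, with probability at least $1-\delta$, we have
$\gamma\le\tilde\gamma\le(1+\ep)\gamma$ and the rule stops within
\[
  C\,\frac{\gamma(Q+\Delta^2)}{\ep^2}\,
  \log^2\frac{2(Q+\Delta^2)}{\ep\delta}\quad\text{steps.}
\]
\end{thm}

The next result shows that Theorem \ref{Thm:main} is sharp. The initial
state is uniformly distributed in both parts.

\begin{thm}\label{Thm:lower}
Let $0<g\le1/2$.
\begin{enumerate}[(i)]
\item Let $d\ge2$ be an integer, $\ep\le1/200$, and
$t\le c\,d\log d/(g\ep^2)$. Every estimator has relative error greater
than $\ep$, with probability at least $1/3$, on some reversible chain
with $D\le d$ and $g/2\le\gamma\le g$.
\item Let $n$ be even, $g<g'\le1$, and $t\le ng/100$. Among transitive
reversible chains on $n$ states with $D=1+(n-2)\gamma^2$, no test
distinguishes $\gamma=g$ from $\gamma=g'$ with both error probabilities
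below $1/3$.
\end{enumerate}
\end{thm}

For fixed $\delta$, part (i) matches Theorem \ref{Thm:main} up to a
constant factor whenever $1/\ep$ is at most a fixed power of $d$. Part
(ii), with $g'=2g$ and $g\ge n^{-1/2}$, shows that order $D/\gamma$
steps are also needed for transitive chains with $D$ far smaller than
$n$.

The proof of Theorem \ref{Thm:main} sets aside short pieces of the
trajectory as \emph{landmarks}, and labels each later piece by a
landmark that it intersects. A slow eigenfunction is nearly constant
along a short piece, so it is nearly a function of the label, and about
$D$ landmarks are enough. We then scan through time scales, as in
\cite{LP}, for a function of the labels that decorrelates slowly. Coarse
labels are used to compute relaxation rates in molecular dynamics
\cite{FE,NN}. The main new step is Lemma \ref{Lem:match}, which assigns
labels with small error for any reversible chain, without knowledge of
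$\pi$.

The parameter $D$ also controls the mixing time. By \eqref{Eq:TV} below
(see also \cite{Her}), the continuous-time chain mixes by time
$C\gamma^{-1}\log(2D)$. So $1/\tilde\gamma$ approximates its mixing time
to within a factor $O(\log 2D)$.

\section{Proof of Theorem \ref{Thm:main}}

We use the following special case of the matrix Bernstein inequality of
Neeman, Shi, and Ward.

\begin{thm}[{\cite[Theorem 2.6]{NSW}}]\label{Thm:NSW}
Let $\{\Xi_i\}$ be a stationary finite Markov chain whose transition
operator has $L^2$ norm at most $1/2$ on functions of mean zero. Let
$F_i=F(\Xi_i)$ be real symmetric $M\times M$ matrices with $\E F_i=0$,
$\|F_i\|\le R$ and $\|\E F_i^2\|\le R$. Then, for $0<\rho\le1$,
\[
  \P\Bigl(\lmax\Bigl(\frac1N\sum_{i=1}^NF_i\Bigr)\ge\rho\Bigr)
  \le M^2e^{-cN\rho^2/R}\,.
\]
\end{thm}

The observer can attach independent rate-one exponential holding times
to the steps, so we work with the continuous-time chain. Let
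$P_s=e^{-s(I-P)}$, $p_s(x,y)=P_s(x,y)/\pi(y)$ and
$\cE(f)=\langle f,(I-P)f\rangle$. Norms and inner products of functions
are those of $L^2(\pi)$. For $s\ge1/\gamma$ the function $ue^{-us}$
decreases on $[\gamma,\infty)$, so
\begin{equation}\label{Eq:TV}
  \|P_s(x,\cdot)-\pi\|_{\rm TV}^2
  \le\sum_{i\ge2}\phi_i(x)^2e^{-2\gamma_is}\le De^{-2\gamma s}\,.
\end{equation}

We first define the labels. Fix $b=2000$ and $\eta=10^{-9}$. Given
paths $\omega_0,\dots,\omega_m$, write $i\sim j$ if $i\ne j$ and
$\omega_i,\omega_j$ visit a common state. Go through the indices in a
uniformly random order. When its turn comes, $i$ selects $J(i)$
uniformly among those $j\sim i$ that have so far been selected fewer
than $b$ times. If there are none, $J(i)=\varnothing$. We call $J(0)$
the \emph{label} of $\omega_0$ relative to the landmarks
$\omega_1,\dots,\omega_m$.

Now fix a time scale $\tau$ and positive integers $m,K$, and put
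\[
  a_k=2^{-k}\tau\,,\qquad \ell_k=\eta a_k\,,\qquad m_k=4^km\,,\qquad
  M=m_1+\dots+m_K\,.
\]
A \emph{landmark system} consists of $m_k$ paths of duration $\ell_k$
for each level $k=1,\dots,K$. For a path $\omega$ of duration $\tau$,
let $J_k$ be the label of its restriction to $[a_k,a_k+\ell_k]$ relative
to the landmarks of level $k$. Define
\[
  \Phi(\omega)=\sum_{k=1}^K2^{-k}\mathbf e_{k,J_k}\in\R^M\,,
\]
where the $\mathbf e_{k,j}$ are the standard basis vectors and
$\mathbf e_{k,\varnothing}=0$. Then $\|\Phi\|\le1$. Each evaluation of
$\Phi$ uses fresh randomness. With the landmarks held fixed, set
\[
  g_\beta(x)=\E\bigl[\langle\beta,\Phi(\omega)\rangle\mid\omega(0)=x\bigr]\,,
  \qquad\beta\in\R^M,
\]
where $\omega$ is a path of the chain.

\begin{prop}\label{Prop:approx}
Suppose that $\gamma\tau\le1$ and $m\ge(1600/\eta)^2Q/\tau^2$, and that
the landmarks are independent stationary paths. With probability at
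least $0.97$ over the landmarks, there is $\alpha\in\R^M$ such that
\[
  \|\alpha\|^2\le6400\,m\,,\qquad
  \E\langle\alpha,\Phi(\omega)\rangle^2\le500\,,\qquad
  \|g_\alpha-\phi_2\|^2\le300\cdot64^{-K}.
\]
Here $\omega$ is an independent stationary path, and the landmarks are
held fixed in the expectation.
\end{prop}

\begin{lem}\label{Lem:match}
Let $\omega_0,\dots,\omega_m$ be independent stationary paths of
duration $\ell$, and let $\xi_i=\omega_i(0)$. For every function $f$,
with the convention $f(\xi_\varnothing)=0$,
\[
  \E\bigl(f(\xi_0)-f(\xi_{J(0)})\bigr)^2
  \le450\,b\,\ell\,\cE(f)
  +\Bigl(\frac6b+\frac8\ell\sqrt{\frac Qm}\,\Bigr)\|f\|^2 .
\]
\end{lem}

\begin{proof}
Let $h_i=f(\xi_i)$ and $o_i=\sup_{s\le\ell}|f(\omega_i(s))-h_i|$. If
$i\sim j$, then $|h_i-h_j|\le o_i+o_j$. We bound $o_i$ with the
Lyons--Zheng decomposition \cite{LZ}. Let
$Y_s=f(\omega_i(s))-h_i+\int_0^s(I-P)f(\omega_i(u))\,du$, and let
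$Y^*_s$ be the same martingale for the reversed path. Then
\[
  2\bigl(f(\omega_i(s))-h_i\bigr)=Y_s-Y^*_\ell+Y^*_{\ell-s}
\]
away from jump times, and $\E Y_\ell^2=\E(Y_\ell^*)^2=2\ell\cE(f)$.
Doob's inequality gives
\begin{equation}\label{Eq:osc}
  \E o_i^2\le13\,\ell\,\cE(f)\,.
\end{equation}

For $i\neq j$ define the symmetric weights
\[
  W_{ij}=\frac1{\ell^2}\int_0^\ell\!\!\int_0^\ell
  \frac{\one\{\omega_i(s)=\omega_j(u)\}}{\pi(\omega_i(s))}\,ds\,du\,,
\]
which vanish unless $i\sim j$. They are used only in the analysis. We
claim that
\begin{equation}\label{Eq:W}
  \E[W_{ij}\mid\omega_i]=1\,,\qquad
  \E[(W_{ij}-1)^2\mid\xi_i]\le4Q/\ell^2 .
\end{equation}
The first identity is stationarity of $\omega_j$. For the second,
$\E[W_{ij}^2\mid\omega_i]$ is the average of
$p_{|u-u'|}(\omega_i(s),\omega_i(s'))$ over $s,s',u,u'\in[0,\ell]$.
Given $\omega_i(s)=y$, with $s<s'$, this term has mean
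\[
  p_{|u-u'|+s'-s}(y,y)
  =1+\sum_{k\ge2}\phi_k(y)^2e^{-\gamma_k(|u-u'|+s'-s)}\,.
\]
The integral of the last sum over $s'>s$, $u$ and $u'$ is at most
$2\ell Q$. Integrating over $s$ and doubling proves \eqref{Eq:W}. Hence
$r_i=\frac1m\sum_{j\ne i}W_{ij}$ satisfies
\begin{equation}\label{Eq:r}
  \E[r_io_i^2]=\E o_i^2\,,\qquad
  \E\bigl[|r_i-1|\,h_i^2\bigr]\le\frac2\ell\sqrt{\frac Qm}\,\|f\|^2 .
\end{equation}

Let $U=\{i:J(i)=\varnothing\}$, and let $S$ be the set of indices
selected $b$ times. No index is selected more often, so
\begin{equation}\label{Eq:matched}
  \sum_{i\notin U}(h_i-h_{J(i)})^2\le2(1+b)\sum_io_i^2\,.
\end{equation}
It follows that
\begin{equation}\label{Eq:sat}
  \sum_{j\in S}h_j^2\le\frac1b\sum_{i\notin U}h_{J(i)}^2
  \le\frac2b\sum_ih_i^2+8\sum_io_i^2\,.
\end{equation}
If $i\in U$ and $j\sim i$, then $j\in S$ and
$h_i^2\le3(h_j^2+o_i^2+o_j^2)$. Multiplying by $W_{ij}/m$ and summing
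gives $\sum_{U}r_ih_i^2\le3\sum_{S}r_jh_j^2+6\sum_ir_io_i^2$, whence
\begin{equation}\label{Eq:unmatched}
  \sum_{i\in U}h_i^2\le3\sum_{j\in S}h_j^2+4\sum_i|r_i-1|\,h_i^2
  +6\sum_ir_io_i^2\,.
\end{equation}
The selection rule treats all indices alike. So the expectation in the
lemma is $1/(m+1)$ times the expected sum of the left sides of
\eqref{Eq:matched} and \eqref{Eq:unmatched}. By \eqref{Eq:r} and
\eqref{Eq:sat}, it is at most
\[
  (2b+32)\,\E o_0^2+\Bigl(\frac6b+\frac8\ell\sqrt{\frac Qm}\,\Bigr)\|f\|^2 .
\]
Now apply \eqref{Eq:osc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:approx}]
Each level corrects the error left by the previous one, as in Gross's
golfing scheme \cite{Gro}. Let $\xi_{k,j}$ be the starting point of
landmark $j$ of level $k$. Put $f_1=e^{\gamma a_1}\phi_2$. Given $f_k$,
let $g_k(x)$ be the mean of $f_k(\xi_{k,J})$, where the landmarks are
held fixed and $J$ is the level-$k$ label of a path of duration
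$\ell_k$ started at $x$. Then put
\[
  f_{k+1}=P_{a_{k+1}}(f_k-g_k)\,.
\]
Since $a_k=2a_{k+1}$, we have
$P_{a_k}f_k=P_{a_k}g_k+P_{a_{k+1}}f_{k+1}$. Therefore
\begin{equation}\label{Eq:tele}
  \phi_2=\sum_{k=1}^KP_{a_k}g_k+P_{a_{K+1}}f_{K+1}\,.
\end{equation}

In the rest of this proof, expectations include the landmarks. Let
\[
  e_0=3\,,\qquad
  e_k=\E\bigl(f_k(\omega(a_k))-f_k(\xi_{k,J_k})\bigr)^2\quad(1\le k\le K)\,.
\]
By Jensen's inequality, $\E\|f_k-g_k\|^2\le e_k$. By the spectral
theorem, $\|P_af\|^2$ and $a\,\cE(P_af)$ are both at most $\|f\|^2$.
Hence
\[
  \E\|f_k\|^2\le e_{k-1}\,,\qquad a_k\,\E\,\cE(f_k)\le e_{k-1}\,,
\]
where for $k=1$ we used $\gamma\tau\le1$. The function $f_k$ is
independent of the landmarks of level $k$, and
$\ell_k\sqrt{m_k}=\eta\tau\sqrt m$. So Lemma \ref{Lem:match} gives
\[
  e_k\le\Bigl(450\,b\eta+\frac6b+\frac8{1600}\Bigr)e_{k-1}
  \le\frac{e_{k-1}}{64}\,,
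\]
and $e_k\le3\cdot64^{-k}$.

Take $\alpha_{k,j}=2^kf_k(\xi_{k,j})$. Then
$\langle\alpha,\Phi(\omega)\rangle=\sum_kf_k(\xi_{k,J_k})$ and
$g_\alpha=\sum_kP_{a_k}g_k$. Consequently
\[
  \E\|\alpha\|^2\le\sum_k4^km_ke_{k-1}\le64\,m\,,\qquad
  \E\langle\alpha,\Phi(\omega)\rangle^2
  \le\Bigl(\sum_k(\sqrt{e_{k-1}}+\sqrt{e_k}\,)\Bigr)^2\le5\,,
\]
and $\E\|g_\alpha-\phi_2\|^2\le e_K$ by \eqref{Eq:tele}. Three
applications of Markov's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
It is enough to obtain success probability $0.9$ from every initial
state, without the factor $\log(2/\delta)$. Indeed, we can then cut the
trajectory into order $\log(2/\delta)$ stretches and take the median of
the estimates. The $t$ steps determine the continuous-time chain up to
time $T=t/2$, except with probability $e^{-ct}\le0.01$. On that
exceptional event we output $\infty$.

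\smallskip\noindent\emph{The estimator.}
For each integer $4\le N\le T$, put $\tau=\tau_N=T/(20N)$. For each
pair $(m,K)$ with $M\le N$, perform the following test, with
$\rho=2^{-K}$. There are at most $N$ such pairs.

Divide $[T/4,T/2]$ into $M$ equal intervals, and form a landmark system
from initial pieces of the trajectory in these intervals. Divide
$[3T/4,T]$ into $N$ blocks of length $5\tau$. In a block starting at
time $s$, let
\[
  u=\Phi\bigl((X_{s+\tau-r})_{0\le r\le\tau}\bigr)\,,\qquad
  \Phi_j=\Phi\bigl((X_{s+(j+1)\tau+r})_{0\le r\le\tau}\bigr)
  \quad(j=0,1,2)\,.
\]
With $\theta=e^{-1}$, put
\[
  v=\frac{(1+\theta)\Phi_1-\Phi_2-\theta\Phi_0}3\,,\qquad
  Z=\frac{uv^{\mathsf T}+vu^{\mathsf T}}2\,,\qquad Y=Z-\rho Z^2 .
\]
Note that $\|u\|,\|v\|,\|Z\|\le1$, that $\|Y\|\le2$, and that
$Y^2\preceq4Z^2$. Let $\bar Y$ be the average of $Y$ over the $N$
blocks. The test \emph{raises an alarm} if
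\begin{equation}\label{Eq:alarm}
  \lmax(\bar Y)>\frac{A\log N}{\rho N}\,,
\end{equation}
where $A$ is an absolute constant chosen below. We output
$\tilde\gamma=1/\tau_N$ for the least $N$ at which some test raises an
alarm, and $\infty$ if there is none.

By \eqref{Eq:TV}, at a cost of $0.01$ in total variation we may assume
that the path on $[3T/4,T]$ is stationary and independent of the path
on $[0,T/2]$. Condition on the landmarks. By reversibility and the
Markov property at time $s+\tau$,
\begin{equation}\label{Eq:form}
  \beta^{\mathsf T}(\E Z)\beta=\langle g_\beta,q(P_\tau)g_\beta\rangle\,,
  \qquad q(z)=\frac{(1-z)(z-\theta)}3\,.
\end{equation}
The pairs $\Xi=(Z,X_{s+4\tau})$ from successive blocks form a
stationary finite Markov chain. The last $\tau$ time units of each
block are unused, so its transition operator has norm at most
$e^{-\gamma\tau}$ on functions of mean zero.

\smallskip\noindent\emph{No false alarms.}
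Suppose that $\gamma\tau\ge1$. The spectrum of $P_\tau$ lies in
$\{1\}\cup[0,\theta]$, where $q\le0$. So $\E Z\preceq0$. Set
\[
  \lambda=\frac{A\log N}{\rho^2N}\,,\qquad B=\E Z^2+\lambda I\,,\qquad
  F=B^{-1/2}(Y-\E Y)B^{-1/2} .
\]
Then $\|F\|\le4/\lambda$ and
$\E F^2\preceq\lambda^{-1}B^{-1/2}(\E Y^2)B^{-1/2}\preceq(4/\lambda)I$.
By Theorem \ref{Thm:NSW}, except with probability
$N^{2}e^{-cN\rho^2\lambda/4}=N^{2-cA/4}$,
\[
  \bar Y\preceq\E Y+\rho B=\E Z+\rho\lambda I\preceq\rho\lambda I\,,
\]
so that \eqref{Eq:alarm} fails. Choose $A$ to make this probability at
most $N^{-7}$. The chance that any test with $\gamma\tau_N\ge1$ raises
an alarm is then at most $\sum_{N\ge4}N^{-6}<0.01$. This proves (i).

\smallskip\noindent\emph{An alarm in time.}
Under the hypothesis of (ii), there is an admissible $N$ with
\[
  (1+\ep/2)\gamma\le1/\tau_N\le(1+\ep)\gamma\,.
\]
Since $N\ge\gamma T/20$, we have
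\begin{equation}\label{Eq:N}
  N/\log N\ge C'D/\ep^2 ,
\end{equation}
where $C'$ is as large as we please if the constant in (ii) is large.
Choose $K$ with $\rho\in(10^{-6}\ep/2,10^{-6}\ep]$, and take
$m=\lceil(1600/\eta)^2Q/\tau^2\rceil$. As $\gamma\tau\ge1/2$, we have
$m\le CD$ and $M\le CD/\ep^2$. By \eqref{Eq:N}, $M\le N$, so this test
is performed. Each landmark is preceded by an unused interval of length
at least $4N\tau/M\ge2N/(\gamma M)$. By \eqref{Eq:TV} and \eqref{Eq:N},
the landmarks are within total variation distance
$M\sqrt D\,e^{-2N/M}\le0.01$ of independent stationary paths.

Condition on landmarks for which Proposition \ref{Prop:approx} supplies
a vector $\alpha$, and let $y=\alpha^{\mathsf T}Y\alpha$. Since
$1/2\le\gamma\tau\le1-\ep/3$, we have $q(e^{-\gamma\tau})\ge0.016\,\ep$.
Also $\|g_\alpha-\phi_2\|\le18\rho^3$ and $|q|\le1$ on $[0,1]$. From
$2\|Z\alpha\|\le|\langle\alpha,u\rangle|+|\langle\alpha,v\rangle|$ we
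get $\E\|Z\alpha\|^2\le500$. Thus \eqref{Eq:form} gives
\[
  \E y\ge0.016\,\ep-54\rho^3-500\rho\ge0.01\,\ep\,,\qquad
  \E y^2\le4\|\alpha\|^2\,\E\|Z\alpha\|^2\le CD\,.
\]
The values of $y$ in blocks $i$ and $j$ have correlation at most
$e^{-|i-j|/2}$, so $\alpha^{\mathsf T}\bar Y\alpha$ has variance at
most $CD/N$. By Chebyshev's inequality and \eqref{Eq:N}, with
probability at least $0.99$,
\[
  \lmax(\bar Y)\ge\frac{0.005\,\ep}{\|\alpha\|^2}\ge\frac{c\,\ep}D
  >\frac{A\log N}{\rho N}\,.
\]
Then $\tilde\gamma\le(1+\ep)\gamma$. The exceptional probabilities sum
to less than $0.1$, which proves (ii).
\end{proof}

\section{Proofs of Corollary \ref{Cor:trans} and Theorem \ref{Thm:stop}}

In this section the chain is simple random walk on a finite connected
vertex-transitive graph of degree at most $\Delta$. Let $V(r)$ be the
number of vertices in a ball of radius $r$. We need a growth theorem of
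Tessera and Tointon.

\begin{thm}[{\cite[Corollary 1.5]{TT}}]\label{Thm:TT}
There is an absolute constant $C$ such that, if $V(r)\le r^5/C$ for an
integer $r\ge C$, then $V(r')\le C(r'/r)^4V(r)$ for all integers
$r'\ge r$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{Cor:trans}]
Let $R$ be the diameter. Theorem \ref{Thm:TT} with $r'=R$ shows that
\begin{equation}\label{Eq:vol}
  V(r)\ge c\min\{r^5,\,n(r/R)^4\}\qquad(0<r\le R)\,.
\end{equation}
If $n\ge R^5$, the minimum is $r^5$. If $n<R^5$, then $V(R/4)\ge cn$.
In that case the distance from a fixed vertex has variance at least
$cR^2$ and Dirichlet form at most $1$, so $R^2\le C/\gamma$.

For $\gamma\le\lambda\le2$, let $\nu=\nu(\lambda)$ be the number of
$i\ge2$ with $\gamma_i\le\lambda$. Following Lyons and Oveis Gharan
\cite{LOG}, let $F(x)\in\R^\nu$ list the corresponding values
$\phi_i(x)$. By transitivity, $\|F(x)\|^2=\nu$ for all $x$, and
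$\|F(x)-F(y)\|^2\le2\Delta\lambda\nu$ for neighbors $x,y$. So
$\langle F(x),F(y)\rangle\ge\nu/2$ whenever $x,y$ are within distance
$r=(2\Delta\lambda)^{-1/2}$. Since $\sum_yF(y)=0$, we have $r<R$. Since
$\sum_y\langle F(x),F(y)\rangle^2=n\nu$, we have $\nu\le4n/V(r)$. In
both cases above, \eqref{Eq:vol} now gives
$\nu(\lambda)\le C_\Delta(n\lambda^{5/2}+\gamma^{-2}\lambda^2)$.
Therefore
\[
  Q\le\frac n4+2\int_\gamma^2\frac{\nu(\lambda)}{\lambda^3}\,d\lambda
  \le C_\Delta\Bigl(n+\gamma^{-2}\log\frac2\gamma\Bigr)\,.
\]
Multiply by $\gamma$ and apply Theorem \ref{Thm:main}.
\end{proof}

The stopping rule first finds an upper bound for $Q$, by comparing
intersections at short and long lags. For a large absolute constant
$\Lambda$, let
\[
  I=\int_0^s\!\!\int_s^{2s}\one\{X_a=X_{a'}\}\,da'\,da\,,\qquad
  I'=\int_0^s\!\!\int_{(\Lambda+1)s}^{(\Lambda+2)s}\one\{X_a=X_{a'}\}\,da'\,da\,,
\]
and let $H_s$ be the event $\{I'\ge I/1600\}$. Its probability does not
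depend on the initial vertex.

\begin{prop}\label{Prop:Q}
If $s\ge C\sqrt Q$, then $\P(H_s)\ge0.99$. Conversely, if $s\ge\Delta$
and $\P(H_s)\ge0.97$, then $Q\le Cs^2$.
\end{prop}

Fix a vertex $o$ and write $k_s=P_s(o,o)=\frac1n\sum_ie^{-\gamma_is}$.
The next lemma says that $k_s$ cannot level off before the walk has
mixed. It is a quantitative version of the classical fact that
idempotent measures on a finite group are uniform on subgroups.

\begin{lem}\label{Lem:plateau}
Let $\kappa=10^{-6}$. If $u\ge\Delta$ and $k_{2u}\ge(1-\kappa)k_{u/2}$,
then $k_u\le10/(9n)$.
\end{lem}

\begin{proof}
Let $\psi(x,y)=P_u(x,y)/k_u\in[0,1]$. This is the Euclidean inner
product of the unit vectors $P_{u/2}(x,\cdot)/\sqrt{k_u}$ and
$P_{u/2}(y,\cdot)/\sqrt{k_u}$. Hence
\begin{equation}\label{Eq:lip}
  |\psi(o,x)-\psi(o,y)|\le\sqrt{2(1-\psi(x,y))}\,.
\end{equation}
Put $w=1/k_u=\sum_y\psi(x,y)$. Since $\sum_y\psi(x,y)^2=k_{2u}/k_u^2$,
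\begin{equation}\label{Eq:idem}
  \sum_y\psi(x,y)\bigl(1-\psi(x,y)\bigr)\le\kappa w\,.
\end{equation}
So the set $A_x=\{y:\psi(x,y)\ge1-\sqrt\kappa\}$ has at least
$(1-\sqrt\kappa)w$ elements. If $\psi(o,x)\in[0.5,0.9]$, then
\eqref{Eq:lip} gives $\psi(o,y)\in[0.45,0.95]$ for all $y\in A_x$,
contradicting \eqref{Eq:idem} at $o$. Thus $\psi(o,\cdot)$ takes no
value in $[0.5,0.9]$.

The average of $1-\psi(x,y)$ over the neighbors $y$ of $x$ is
$-k_u'/k_u$. By convexity, this is at most
$2(k_{u/2}-k_u)/(uk_u)\le3\kappa/u$. Since $u\ge\Delta$, each term is
at most $3\kappa$. By \eqref{Eq:lip}, $\psi(o,\cdot)$ changes by less
than $0.05$ along any edge. As $\psi(o,o)=1$ and the graph is
connected, $\psi(o,\cdot)>0.9$ everywhere. Hence $w\ge0.9n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Q}]
We may take the walk to be stationary. Let $G=\int_0^sP_a\,da$ and
\[
  B=\sum_yG(o,y)^2=\int_0^s\!\!\int_0^sk_{a+a'}\,da\,da'
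  =\frac1n\Bigl(s^2+\sum_{i\ge2}\frac{(1-e^{-\gamma_is})^2}{\gamma_i^2}\Bigr)\,.
\]
Seen from time $s$, the past and future are independent walks from one
vertex. So $\E I=B$, and, as in \cite{PSSS,BOP},
\[
  \E I^2\le\sum_{x,y}\bigl(G(o,x)G(x,y)+G(o,y)G(y,x)\bigr)^2\le4B^2 .
\]

Suppose that $s\ge C\sqrt Q$. Then $B\le2s^2/n$, so
$\P(I>800s^2/n)\le1/400$. Also $\gamma s\ge C\sqrt D$. By
\eqref{Eq:TV}, the two paths defining $I'$ are close in total variation
to independent stationary ones, for which $nI'/s^2$ is the weight in
\eqref{Eq:W}. For large $C$, Chebyshev's inequality gives
$\P(I'<s^2/(2n))\le1/200$. This proves the first assertion.

Now suppose that $s\ge\Delta$ and $\P(H_s)\ge0.97$. The Paley--Zygmund
inequality gives $\P(I\ge B/2)\ge1/16$, so
$\P(I'\ge B/3200)\ge0.0325$. Hence
\begin{equation}\label{Eq:flat}
  s^2k_{\Lambda s}\ge\E I'\ge10^{-5}B\ge10^{-5}s^2k_{2s}\,.
\end{equation}
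Take $\Lambda=2\cdot4^j$, where $(1-\kappa)^j<10^{-5}$. By
\eqref{Eq:flat}, some $u\in\{4s,16s,\dots,4^js\}$ satisfies the
hypothesis of Lemma \ref{Lem:plateau}. Thus
$1+e^{-\gamma\Lambda s}\le nk_{\Lambda s}\le10/9$, so
$\gamma s\ge1/\Lambda$. Using \eqref{Eq:flat} again,
\[
  (1-e^{-1/\Lambda})^2Q\le nB\le2\cdot10^5s^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:stop}]
For $j=1,2,\dots$, put $s=2^j\Delta$ and sample $H_s$ on
$\lceil C\log(2j/\delta)\rceil$ consecutive stretches of the walk. By
transitivity, the samples are independent. Stop this phase when the
observed frequency is at least $0.98$. With probability at least
$1-\delta/3$, all the frequencies are within $0.01$ of their means.
Proposition \ref{Prop:Q} then shows that $\bar Q=Cs^2$, for the final
$s$, satisfies
\[
  Q\le\bar Q\le C'(Q+\Delta^2)\,.
\]
In particular, $\gamma\ge\bar Q^{-1/2}$ and $D\le4\bar Q$.

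Next, for $j=0,1,\dots$, put $g_j=2^j\bar Q^{-1/2}$ and
$\delta_j=\delta/(10(j+1)^2)$. Apply Theorem \ref{Thm:main}, with
failure probability $\delta_j$, to the next
\[
  \bigl\lceil Cg_j\bar Q\,\ep^{-2}\log(8\bar Q/\ep)\log(2/\delta_j)\bigr\rceil
\]
steps. Stop and report the estimate if it is at most $g_j$. Since
$g_j\bar Q\ge1/\gamma$, part (i) of that theorem applies for every $j$.
Part (ii) applies whenever $g_j\ge\gamma$. So, except with probability
$\delta/3$, we stop only when $g_j\ge\gamma$, and the reported value
lies in $[\gamma,(1+\ep)\gamma]$. On the same event we stop no later
than the first $j$ with $g_j\ge2\gamma$, so the final $g_j$ is at most
$4\gamma$.

Summing the geometric series bounds the second phase by the number of
steps in the statement. The first phase lasts for continuous time at
most $C\sqrt{\bar Q}\log(\bar Q/\delta)$, and
$\sqrt{\bar Q}\le\gamma\bar Q$. By the Poisson tail bound, it too uses
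at most the stated number of steps, except with probability $\delta/3$.
\end{proof}

\section{Proof of Theorem \ref{Thm:lower}}

Both parts use the fact that two laws with likelihood ratio $L$ are at
total variation distance at most $\frac12(\E L^2-1)^{1/2}$. The first
construction is a variant of one in \cite{HKS}. The second moment
calculation in the second is modeled on the one for the stochastic block
model \cite{MNS}.

\begin{proof}[Proof of (i)]
Consider chains on $d$ states which, from $x$, move to a uniform state
with probability $r_x$ and otherwise stay put. They are reversible with
$\pi(x)\propto1/r_x$. Let $P^{(0)}$ have $r_x=g$ for all $x$; its gap
is $g$. With $a=6\ep$, let $P^{(j)}$ differ from it only in that
$r_j=(1-a)g$. Its gap is $g(1-a+a/d)\le(1-3\ep)g$, so no estimate has
relative error at most $\ep$ for both chains. All these chains have
$D\le1/\pi_\star-1\le d$.

Let $L_j$ be the likelihood ratio of the trajectory under $P^{(j)}$ to
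that under $P^{(0)}$, and take expectations under $P^{(0)}$. For
$j\ne k$, the product $L_jL_k$ is the likelihood ratio of the chain
with both rows changed, so $\E L_jL_k=1$. Also $\E L_j^2$ is the
average entry of $B^t\one$, where $B(x,y)=P^{(j)}(x,y)^2/P^{(0)}(x,y)$.
Put $p=g(1-1/d)\le1/2$, $\kappa=8a^2\le0.01$ and
$h=\one+\kappa\one_{\{j\}}$. Then $Bh(x)=1+\kappa g/d$ for $x\ne j$, and
\[
  Bh(j)=(1+\kappa)\Bigl(1+\frac{pa^2}{1-p}\Bigr)-\kappa p(1-a)^2\le h(j)\,.
\]
Hence $\E L_j^2\le(1+\kappa)e^{\kappa gt/d}\le(1+\kappa)d^{0.01}$ if
$c$ is small. For $L=\frac1d\sum_jL_j$ we obtain
\[
  \E L^2-1\le\frac{(1+\kappa)d^{0.01}-1}d\le0.02\,.
\]
So the trajectory under $P^{(0)}$ is within total variation distance
$0.08$ of the mixture of the alternatives, and the claim follows.
\end{proof}

\begin{proof}[Proof of (ii)]
For $\sigma\in\{\pm1\}^n$ with $\sum_x\sigma_x=0$, and
$\lambda=1-\gamma$, let
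\[
  P^\sigma(x,y)=\frac{1+\lambda\sigma_x\sigma_y}n\,.
\]
This chain is transitive, its gap is $\gamma$, and $\gamma_i=1$ for
$i\ge3$. Thus $D=1+(n-2)\gamma^2$. Choose $\sigma$ uniformly. It
suffices to show that, for $t\le n\gamma/100$, the trajectory is within
total variation distance $0.08$ of a sequence of independent uniform
states.

Let $L_\sigma$ be the likelihood ratio to that sequence. Then
$\E L_\sigma L_{\sigma'}=\langle\one,\mathcal K^t\one\rangle$, where
$\mathcal K$ has kernel
$(1+\lambda\sigma_x\sigma_y)(1+\lambda\sigma'_x\sigma'_y)$ with respect
to the uniform measure. Both $\one$ and $\sigma\sigma'$ are orthogonal
to $\sigma$ and $\sigma'$, so their span is invariant under
$\mathcal K$. Put $\zeta=\langle\sigma,\sigma'\rangle$. On that span
$\mathcal K$ is positive semidefinite, and its largest eigenvalue
$\mu\ge1$ satisfies $(\mu-1)(\mu-\lambda^2)=\lambda^2\zeta^2$. So
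$\mu\le1+\zeta^2/\gamma$ and
$\E L_\sigma L_{\sigma'}\le e^{t\zeta^2/\gamma}$.

For independent $\sigma,\sigma'$, the overlap $\zeta$ is the mean of
$n/2$ signs sampled without replacement from a balanced population.
Hoeffding's inequality \cite{Hoe} gives $\E e^{z\zeta}\le e^{z^2/n}$.
Integrating over a centered Gaussian $z$ of variance $2t/\gamma$, we
find that the likelihood ratio $L$ of the mixture satisfies
\[
  \E L^2\le\E e^{t\zeta^2/\gamma}
  \le\Bigl(1-\frac{4t}{n\gamma}\Bigr)^{-1/2}<1.021\,. \qedhere
\]
\end{proof}

\begin{rmk}
The lower bounds concern classes of chains. We have not proved a
matching lower bound for particular bounded-degree graphs, such as tori
in dimension five and above. The absolute constants in our upper bounds
are very large, and we have not tried to optimize them.
\end{rmk}

\end{document}
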